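\documentclass[letterpaper,10pt,conference]{ieeeconf}

\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\DS}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Ppath}{\mathcal{P}^{path}}
\newcommand{\Pcyc}{\mathcal{P}^{cyc}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\reg}[1]{\llbracket #1 \rrbracket}
\newcommand{\until}{\,\mathcal{U}\,}

\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}

\title{\LARGE \bf Automata and Barrier Certificates Revisited:\\ A Short Proof of the State-Triplet Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the state-triplet criterion of Wongpiromsarn, Topcu and Lamperski for verifying dynamical systems against temporal logic formulas. The proof is one induction along a run of an automaton, in which a path is either extended by an edge or cut back to a prefix. It uses no auxiliary language of bad strings and no rewriting of runs, and it applies to any set of words in place of the traces of the system. One further lemma gives the soundness of the associated barrier certificate procedure. That lemma requires traces that skip no region, and an example shows that this requirement, absent from the original definition, cannot be dropped.
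\end{abstract}

\section{Introduction}
We reprove the main result of Wongpiromsarn, Topcu and Lamperski \cite[Proposition~1]{WTL}.\footnote{All numbering and comments concerning \cite{WTL} refer to its arXiv version. We have not compared the journal version.} Consider a B\"uchi automaton that accepts the violations of a temporal logic formula. The result says that a system satisfies the formula if, for each accepting state, either all paths to it or all cycles through it contain three consecutive states that the system cannot follow. Only the finitely many paths and cycles with no self-loop and no repeated edge need to be inspected. Since a barrier certificate \cite{PJ} can show that three given states cannot be followed, finitely many such certificates can prove the formula.

This method is now known as the state-triplet approach. Jagtap, Soudjani and Zamani adapted it to stochastic systems over a finite horizon, where all accepting runs without self-loops up to a given length are enumerated \cite{JSZ}. Murali, Trivedi and Zamani showed that closure certificates \cite{MTZ1} and co-B\"uchi barrier certificates \cite{MTZ2} subsume a discrete-time version of it; see \cite{OMZ} for recent work in that direction. These papers work under different hypotheses, and the only earlier proof we know of the full criterion is the original one.

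The original proof defines an infinite language of bad strings, reduces correctness to their exclusion, and then repeatedly rewrites the run fragment behind a bad string until it is one of the inspected paths. We instead read a run once, from left to right, and maintain a path that has all the required properties at every step. Each step appends a state or takes a prefix, so there is at most one new triple to examine, and the run has just followed it.

The ingredients are elementary and have precedents. The insight that paths without repeated \emph{edges} are the right family belongs to \cite{WTL}. Our induction step is chronological loop erasure \cite{Lawler}, applied to a sequence of edges. Line graphs and graph search have also been used to find trails with constraints on consecutive edges \cite{Nguyen}. The contribution here is the resulting proof.

Sections~\ref{sec:prelim} and~\ref{sec:prob} fix the definitions and the problem. Section~\ref{sec:trails} contains the entire proof of the criterion. Sections~\ref{sec:bc} and~\ref{sec:proc} add barrier certificates and deduce the soundness of the verification procedure. We compare the proofs in Section~\ref{sec:diss} and finish the running example in Section~\ref{sec:ex}.

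\section{Preliminaries}
\label{sec:prelim}
A \emph{word} is an infinite sequence of letters, and a \emph{substring} is a finite block of consecutive letters. For a set $\Gamma$ of letters, $\Gamma^\omega$ is the set of words and $\Gamma^*$ is the set of finite strings, including the empty one.

The system $\DS$ is $\dot x=f(x)$, with $f$ continuous on $\X\subseteq\reals^n$. Its \emph{trajectories} are the solutions $x:\reals_{\ge0}\to\X$. We write $\cl{\Y}$ for the closure of $\Y$ in $\X$.

\subsection{Barrier Certificates}
Given $\Y_0,\Y_1,\Y\subseteq\X$, a \emph{barrier certificate} for $(\Y_0,\Y_1,\Y)$ is a differentiable function $B:\X\to\reals$ with
\begin{equation}
\label{eq:barrier}
\begin{gathered}
B\le0\ \text{ on }\Y_0,\qquad B>0\ \text{ on }\cl{\Y_1},\\
\nabla B\cdot f\le0\ \text{ on }\cl{\Y}\setminus\cl{\Y_1}.
\end{gathered}
\end{equation}

\subsection{Traces of Dynamical Systems}
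Let $\Pi$ be a finite set of atomic propositions, where $p\in\Pi$ holds on a set $\reg{p}\subseteq\X$. The alphabet is $\Sigma=2^\Pi$. For $a\in\Sigma$, let $\reg{a}$ be the set of points at which exactly the propositions in $a$ hold. For $\Gamma\subseteq\Sigma$, put $\X(\Gamma)=\bigcup_{a\in\Gamma}\reg{a}$.

\begin{defn}
A word $a_0a_1\ldots$ is a \emph{trace} of $\DS$ if there are a trajectory $x$ and times $0=t_0<t_1<\cdots$ tending to infinity such that, for all $i$,
\begin{itemize}
\item $x(t_i)\in\reg{a_i}$, and
\item if $a_i\ne a_{i+1}$, there is $t_i'\in[t_i,t_{i+1}]$ such that $x$ lies in $\reg{a_i}$ on $(t_i,t_i')$, in $\reg{a_{i+1}}$ on $(t_i',t_{i+1})$, and in one of these two sets at $t_i'$.
\end{itemize}
The trace is \emph{faithful} if $x$ and the times can be chosen so that, in addition,
\begin{equation}
\label{eq:faithful}
x([t_i,t_{i+1}])\subseteq\reg{a_i}\cup\reg{a_{i+1}}\quad\text{for all }i.
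\end{equation}
\end{defn}

This notion of trace is that of \cite[Definition~2]{WTL}. It implies \eqref{eq:faithful} when $a_i\ne a_{i+1}$, but permits unrecorded excursions between equal letters. The surrounding text of \cite{WTL} indicates that faithful traces are intended; sampling that records every change of region is studied in \cite{SCDS}. The distinction plays no role in the criterion, which we prove for both notions.

\subsection{Automata for Temporal Logic Formulas}
A \emph{B\"uchi automaton} $\A=(Q,\Sigma,\delta,Q_0,F)$ has a finite set $Q$ of states, transitions $\delta\subseteq Q\times\Sigma\times Q$, initial states $Q_0\subseteq Q$ and accepting states $F\subseteq Q$. Put
\[
\Sigma_{uv}=\{a\mid(u,a,v)\in\delta\},\quad
E=\{(u,v)\mid\Sigma_{uv}\ne\emptyset\}.
\]
The elements of $E$ are \emph{edges}, and those of the form $(v,v)$ are \emph{loops}. A \emph{path} is a sequence $r_0\ldots r_m$, $m\ge0$, with $(r_i,r_{i+1})\in E$ for $i<m$. It \emph{generates} the strings $a_0\ldots a_{m-1}$ with $a_i\in\Sigma_{r_ir_{i+1}}$. A \emph{run} for a word $a_0a_1\ldots$ is a sequence $r_0r_1\ldots$ with $r_0\in Q_0$ and $a_i\in\Sigma_{r_ir_{i+1}}$ for all $i$. The word is \emph{accepted} if some run for it visits $F$ infinitely often.

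For every linear temporal logic formula $\varphi$ over $\Pi$, some B\"uchi automaton accepts exactly the words that violate $\varphi$ \cite[Theorem~5.41]{BK}. We use nothing else about the logic.

\section{Problem Formulation}
\label{sec:prob}
Fix a formula $\varphi$, any B\"uchi automaton $\A$ accepting exactly its violations, and a set $W\subseteq\Sigma^\omega$. In \cite{WTL}, $W$ is the set of traces of $\DS$, and ``$\DS$ satisfies $\varphi$'' means that all words in $W$ do.

\medskip
\noindent{\bf Problem statement:} Show that every word in $W$ satisfies $\varphi$, knowing only that certain triples of states of $\A$ cannot be followed.
\medskip

\begin{exmp}
\label{ex:running}
Let $\dot x=1$ on $\X=\reals$, with $\reg{p_0}=[-5,-4]$, $\reg{p_1}=[-3,3]$ and $\reg{p_2}=[4,5]$. With $\mathcal U$ denoting ``until'', the formula
\[
\varphi=(p_0\wedge\neg p_2)\Longrightarrow\neg(\neg p_1\until p_2)
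\]
forbids going from $\reg{p_0}$ to $\reg{p_2}$ while avoiding $\reg{p_1}$. Its violations are accepted by an automaton with states $u,v,w$, where $u$ is initial and $w$ is accepting. The edge $(u,v)$ reads $\{p_0\}$, the loop $(v,v)$ reads the letters without $p_1$, the edge $(v,w)$ reads the letters with $p_2$, and the loop $(w,w)$ reads all letters.
\end{exmp}

\section{Representative Trails}
\label{sec:trails}
A \emph{trail} is a path with no loop and no repeated edge; a single state is a trail. For $q\in F$, let $\Ppath(q)$ be the set of trails from an initial state to $q$. If this set is empty, put $\Pcyc(q)=\emptyset$. Otherwise, let $\Pcyc(q)$ be the set of trails from $q$ to $q$, with the one-state trail included only if $(q,q)\in E$. These are the families used in \cite{WTL}.

\begin{defn}
\label{def:blocked}
A \emph{triple} is a path $uvw$ of three states. It is \emph{blocked} if no path $uv^kw$ with $k\ge1$ generates a substring of a word in $W$. A trail is \emph{open} if no three consecutive states in it form a blocked triple.
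\end{defn}

\begin{lem}
\label{lem:trail}
If a path $\pi$ generates a substring of a word in $W$, then some open trail has the same first and last states as $\pi$. Unless $\pi$ is constant, this trail can be chosen to have at least one edge.
\end{lem}
\begin{proof}
Let $s$ be the first state of $\pi$. If $\pi$ is constant, take the trail $s$. Otherwise, let $e_1,\ldots,e_m$ be the successive edges of $\pi$ that are not loops. Then $e_1$ starts at $s$ and $e_m$ ends at the last state of $\pi$. It therefore suffices to show that \emph{each $e_j$ is the last edge of an open trail starting at $s$}.

The edge $e_1$ is itself such a trail. Suppose that $p$ is one for $e_j=(u,v)$, and write $e_{j+1}=(v,w)$. If $e_{j+1}$ occurs in $p$, take the prefix of $p$ that ends with it. If not, $pw$ is a trail whose only additional triple is $uvw$. This triple is not blocked, because the part of $\pi$ from $e_j$ through $e_{j+1}$ has the form $uv^kw$ and generates a substring of a word in $W$.
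\end{proof}

\begin{exmp}
In an automaton where the lemma applies to $\pi=uvvzvzvvw$, the successive trails are $uv$, $uvz$, $uvzv$, $uvz$, $uvzv$ and $uvzvw$.
\end{exmp}

\begin{prop}
\label{prop:main}
Assume that every $q\in F$ has at least one of the following properties:
\begin{enumerate}
\item[(1)] every trail in $\Pcyc(q)$ contains a blocked triple;
\item[(2)] every trail in $\Ppath(q)$ contains a blocked triple.
\end{enumerate}
Then every word in $W$ satisfies $\varphi$.
\end{prop}
\begin{proof}
A word in $W$ that violates $\varphi$ has a run $r_0r_1\ldots$ with $r_i=r_j=q\in F$ for some $i<j$. Lemma~\ref{lem:trail}, applied to $r_0\ldots r_i$, gives an open trail in $\Ppath(q)$. Thus (2) fails and $\Ppath(q)\ne\emptyset$. Applied to $r_i\ldots r_j$, it gives an open trail from $q$ to $q$, which is a single state only if $r_i\ldots r_j$ is constant, in which case $(q,q)\in E$. This trail lies in $\Pcyc(q)$, so (1) fails as well.
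\end{proof}

When $W$ is the set of traces of $\DS$, this is exactly \cite[Proposition~1]{WTL}. Clause (a) of that statement is the case $k=1$ of Definition~\ref{def:blocked}. Clause (b) is the case $k\ge2$, which arises only if $(v,v)\in E$.

\section{Barrier Certificates for Blocking Triples}
\label{sec:bc}
The paths $uv^kw$, $k\ge1$, together generate the set $\Sigma_{uv}\Sigma_{vv}^*\Sigma_{vw}$, whether or not $v$ has a loop. One lemma therefore covers all the tests of \cite{WTL}. Its first-entry argument is the usual one for barrier certificates \cite{PJ,WTL}.

\begin{lem}
\label{lem:barrier}
For $\Gamma_0,\Gamma,\Gamma_1\subseteq\Sigma$, let $\Y_0=\X(\Gamma_0)$, $\Y_1=\X(\Gamma_1)$ and $\Y=\X(\Gamma_0\cup\Gamma\cup\Gamma_1)$. Assume that
\begin{enumerate}
\item[(i)] $\Gamma=\emptyset$ and $\cl{\Y_0}\cap\cl{\Y_1}=\emptyset$, or
\item[(ii)] there is a barrier certificate $B$ for $(\Y_0,\Y_1,\Y)$.
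\end{enumerate}
Then no faithful trace has a substring in $\Gamma_0\Gamma^*\Gamma_1$.
\end{lem}
\begin{proof}
Suppose that $a_i\ldots a_j$ is such a substring. By \eqref{eq:faithful}, the arc $x([t_i,t_j])$ goes from $\Y_0$ to $\Y_1$ inside $\Y$. Under (i), this contradicts its connectedness. Under (ii), let $\tau$ be the first time in $[t_i,t_j]$ at which $x$ is in the closed set $\cl{\Y_1}$. By \eqref{eq:barrier}, $B\circ x$ has nonpositive derivative on $(t_i,\tau)$. Hence $0<B(x(\tau))\le B(x(t_i))\le0$, a contradiction.
\end{proof}

If $\Gamma=\emptyset$, the lemma holds for all traces. Indeed, either hypothesis makes $\Y_0$ and $\Y_1$ disjoint, so the two letters of the substring differ and \eqref{eq:faithful} is automatic at that position.

\section{Soundness of the Verification Procedure}
\label{sec:proc}
Call a triple $uvw$ \emph{certified} if (i) or (ii) holds for $(\Gamma_0,\Gamma,\Gamma_1)=(\Sigma_{uv},\Sigma_{vv},\Sigma_{vw})$.

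\begin{cor}
\label{cor:sound}
Assume that, for each $q\in F$, all trails in $\Pcyc(q)$ or all trails in $\Ppath(q)$ contain a certified triple. Then every faithful trace of $\DS$ satisfies $\varphi$.
\end{cor}
\begin{proof}
Let $W$ be the set of faithful traces. Certified triples are blocked by Lemma~\ref{lem:barrier}, so Proposition~\ref{prop:main} applies.
\end{proof}

The hypothesis holds whenever the procedure of \cite[Section~VII]{WTL} reports success, for the following reasons.
\begin{enumerate}
\item Its depth-first search lists the trails of $\Ppath(q)$ and $\Pcyc(q)$ in which $q$ is not an interior state. Every other trail of either family has a listed trail of that family as a prefix, and so contains all its triples.
\item It accepts a triple $uvw$ only after establishing (i) or (ii) with $\Gamma=\emptyset$ and, if $v$ has a loop, also (ii) with $\Gamma=\Sigma_{vv}$. Such a triple is certified. When $v$ has a loop, the first test is redundant.
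\item Its numerical step produces barrier certificates. In that step, $\cl{\Y_0}$, $\cl{\Y_1}$ and $\cl{\Y}$ are given by $g_0\ge0$, $g_1\ge0$ and $g\ge0$. A sum-of-squares program returns $B$, $\epsilon>0$ and polynomials $s_0,\ldots,s_3\ge0$ with
\begin{gather*}
B\le-s_0g_0,\qquad B\ge\epsilon+s_1g_1,\\
\nabla B\cdot f\le-s_2g+s_3g_1.
\end{gather*}
These imply \eqref{eq:barrier}, the last because $g\ge0>g_1$ on $\cl{\Y}\setminus\cl{\Y_1}$.
\end{enumerate}

\section{Discussion}
\label{sec:diss}

\subsection{Comparison to Earlier Proofs}
The argument of \cite{WTL} first introduces a set $\mathcal R^{acc}$ of run fragments and the language $\Omega$ that they generate, and relates $\Omega$ to correctness in its Lemmas~2 and~3. Our proof has no such stage.

That argument then iterates two rewriting rules. One replaces a subpath $ss'\ldots ss'$ by $ss'$, and the other collapses consecutive copies of a state. It notes that every triple $uvw$ present after one step comes from a subpath $uv^kw$ present before that step. One must still carry this property through many steps, and that depends on their order. The two rules allow
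\[
uvvzvvw\ \longrightarrow\ uvvw\ \longrightarrow\ uvw,
\]
although the first path has no subpath $uv^kw$. Applying the second rule first repairs this. In Lemma~\ref{lem:trail} the issue does not arise: the path $\pi$ is never altered, and each new triple is checked directly against it. Nor is there a rewriting process whose termination must be checked.

On the continuous side, Lemma~\ref{lem:barrier} does the work of Lemmas~1, 4, 5 and~6 and Corollaries~1 and~2 of \cite{WTL}. The saving comes from treating states with and without a loop together.

The subsumption results of \cite{MTZ1,MTZ2} do not yield Proposition~\ref{prop:main}. They start from discrete-time barrier certificates whose inductive condition holds on the whole state space, so that the second region of a triple is unreachable from the first. A blocked triple need not have this property, as Section~\ref{sec:ex} illustrates.

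\subsection{Computational Complexity}
The induction also shows that trails need not be enumerated. For $S\subseteq Q$, let $R(S)$ be the smallest set of non-loop edges that contains those starting in $S$ and that contains a non-loop edge $(v,w)$ whenever it contains some $(u,v)$ with $uvw$ not certified.

Then $R(S)$ is the set of last edges of trails that start in $S$ and contain no certified triple. One inclusion follows by walking along such a trail, and the other by the induction step of Lemma~\ref{lem:trail}. Hence the hypothesis of Corollary~\ref{cor:sound} holds at $q$ if and only if
\begin{itemize}
\item $q\notin Q_0$ and no edge of $R(Q_0)$ ends at $q$, or
\item $(q,q)\notin E$ and no edge of $R(\{q\})$ ends at $q$.
\end{itemize}
There are at most $|Q|^3$ triples to certify, as noted in \cite{JSZ}. Given the outcomes, the test takes $|F|+1$ graph searches of $O(|Q|^3)$ steps each, whereas the families of trails can be exponentially large.

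\section{Example}
\label{sec:ex}
In Example~\ref{ex:running}, $\Ppath(w)=\{uvw\}$. The sets attached to this triple are $\Y_0=[-5,-4]$, $\Y_1=[4,5]$ and $\Y=\reals\setminus[-3,3]$. The polynomial
\[
B(x)=x(27-x^2)
\]
is negative on $\Y_0$ and positive on $\Y_1$, and $B'(x)=27-3x^2\le0$ for $|x|\ge3$. The triple is therefore certified, even though trajectories do travel from $\Y_0$ to $\Y_1$. By Corollary~\ref{cor:sound}, every faithful trace satisfies $\varphi$.

Now sample the trajectory $x(t)=t-5$ at the positions $-5,-3.5,3.5,4.5,6,7,\ldots$ This gives the trace
\[
\{p_0\}\,\emptyset\,\emptyset\,\{p_2\}\,\emptyset\,\emptyset\ldots,
\]
which omits the visit to $\reg{p_1}$ and violates $\varphi$. Thus faithfulness cannot be dropped from Lemma~\ref{lem:barrier} or Corollary~\ref{cor:sound}. For the same reason, Lemma~5, Corollary~2 and the procedure of \cite{WTL} have to be read with faithful traces. Proposition~\ref{prop:main} is unaffected.

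\section{Conclusions}
The state-triplet criterion follows from a single invariant: each non-loop edge taken by a run on a word of $W$ is the last edge of an open trail from any earlier state of that run. The invariant handles paths and cycles alike and assumes nothing about the dynamics. Combined with the first-entry argument for barrier certificates, it proves the verification procedure sound for faithful traces.

\end{document}
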